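\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\def\mr{\mathbb{R}}
\def\mz{\mathbb{Z}}
\def\mc{\mathbb{C}}

\begin{document}
\title{Unknotted tubes and complex structures on $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that, on a $4$-dimensional handlebody with handles of index at most $2$, any almost complex structure can be deformed to an integrable one. The $0$- and $1$-handles together form one holomorphic chart, each $2$-handle forms another, and the changes of coordinates are monomial up to translation. The geometric input is that links in $\mr^4$ are trivial. We use no $h$-principle, no real analytic approximation and no theory of complex points.
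\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The problem of deforming an almost complex structure on an open manifold to a complex one was taken up in the early seventies by M. Gromov \cite{Gr} and P. Landweber \cite{La}. Their results cover in particular the open $2m$-manifolds built from handles of index at most $m$. Landweber's method combines Haefliger's classifying space with the $h$-principle for maps transverse to a foliation. A recent preprint of C. Qian and Z. Tang \cite{QT} builds on this method, and on Landweber's connectivity theorem, to treat all open manifolds.

For handlebodies there are more direct arguments. K. Cieliebak and Y. Eliashberg \cite[Section 3]{CE} make the core of each handle totally real by Gromov's $h$-principle for totally real embeddings, and then complexify a real analytic approximation of its attaching map. In dimension $4$ one can also immerse the handlebody in a suitable complex surface, by the Smale--Hirsch $h$-principle, and pull back the complex structure; R. Gompf uses pull-backs of this kind in \cite{Go}. F. Costantino \cite{Co} encodes the almost complex structure by a branched shadow, immerses the shadow in a complex surface, and removes its negative complex points with the cancellation theorem of Eliashberg and Harlamov.

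The purpose of this paper is to give a simpler proof of the main theorem of \cite{Co} (Theorem 1.2 there). As in that paper, a {\it $4$-dimensional handlebody} is a compact smooth $4$-manifold made of handles of index at most $2$.

\begin{teo}\label{mainteo}
Every almost complex structure $J$ on a $4$-dimensional handlebody $M$ is homotopic to an integrable one.
\end{teo}

The proof produces an explicit atlas, which we summarize as follows:

\begin{teo}\label{teo:atlas}
If $M$ has $n$ handles of index $2$, the integrable structure can be defined by $n+1$ charts: the product coordinates $(z,w)$ of the $2$-handles, and one embedding in $\mc^2$ of a neighborhood of the $0$- and $1$-handles. The change of coordinates on the $j$-th $2$-handle is $(z,w)\mapsto (z+5j,\,z^{k_j}w)$ for some $k_j\in\mz$.
\end{teo}

The idea is to leave the $2$-handles alone. We embed the rest of $M$ in $\mc^2$, where the attaching circles are unknotted and unlinked, however complicated they are in the boundary of the $1$-handlebody. A diffeotopy of $\mc^2$ therefore puts all the attaching maps in the above form, and only the parity of each $k_j$ is constrained. We take for $k_j$ a winding number read off from $J$. It automatically has the right parity, and the resulting complex structure is homotopic to $J$ because $\pi_2(SO(4))=0$. The cores never have to be mapped to a complex surface or put in special position. Moreover the homotopy is constructed directly, so we need no classification of almost complex structures, and $2$-torsion in $H^2(M;\mz)$ plays no role.

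The closest earlier argument is the last proof in \cite{Co}, from which we take two ideas: starting from $\mc^2$ near the $1$-skeleton, and gluing by the maps $(z,w)\mapsto(z,z^kw)$. There these maps reglue small discs in order to correct indices of complex points and gleams. Handles with holomorphic cores and arbitrary framings are also attached, through real analytic approximation, by N. Kasuya and D. Zuddas in \cite[Section 3]{KZ}. What we add is the use of unknotting to make the whole attaching maps monomial, with exponents that realize a prescribed homotopy class.

Sections \ref{sec:tubes} and \ref{sec:almost} contain three lemmas of a standard nature, which we prove from textbook facts stated there. Both theorems are proved in Section \ref{sec:complex}.

\section{Tubes in $4$-manifolds}\label{sec:tubes}

In this section we fix the notation and recall when two families of tubes in $\mr^4=\mc^2$ are isotopic. Throughout the paper, embeddings and isotopies are smooth, and a {\it diffeotopy} is a smooth family $\Phi_t$, $t\in[0,1]$, of diffeomorphisms with $\Phi_0=\mathrm{id}$.

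Let $G=GL^+_4(\mr)$; it contains $GL_2(\mc)$. Polar decomposition and the diffeomorphisms $SO(4)\cong S^3\times SO(3)$, $U(2)\cong S^3\times S^1$ and $SO(4)/U(2)\cong S^2$ give the following well known facts, in which all the spaces are connected:
\begin{enumerate}
\item[(a)] the inclusion $GL_3^+(\mr)\subset G$ induces an isomorphism on $\pi_1$;
\item[(b)] $\det:GL_2(\mc)\to\mc^*$ induces an isomorphism on $\pi_1$;
\item[(c)] $G/GL_2(\mc)$ is simply connected;
\item[(d)] $\pi_2(G)=0$.
\end{enumerate}

\begin{defi}
The {\it standard handle} and the {\it standard tube} are
$$H=\{(z,w)\in\mc^2 : |z|\leq 2,\ |w|\leq 1\},\qquad T=\{(z,w)\in H : |z|\geq 1\}.$$
\end{defi}

Let $M$ be an oriented $4$-dimensional handlebody. We identify disjoint closed tubular neighborhoods $H_1,\ldots,H_n$ of the cocores of its $2$-handles with $H$, preserving orientations, so that the cocore is $\{z=0\}$ and $H_j\cap\partial M=\{|w|=1\}$. Let $T_j\subset H_j$ be the copy of $T$, and let $N$ be obtained from $M$ by deleting the subset $\{|z|<1\}$ of each $H_j$. Then
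$$M=N\cup H_1\cup\dots\cup H_n,\qquad N\cap H_j=T_j,$$
and the interiors of these $n+1$ pieces, taken relative to $M$, still cover $M$.

\begin{lemma}\label{lem:embedding}
$N$ has the homotopy type of a graph, and there is an orientation preserving embedding $F:N\to\mc^2$.
\end{lemma}
\begin{proof}
Cutting along the cocores undoes the attachment of the $2$-handles. So $N$, with its corners rounded, is an orientable manifold made of $0$- and $1$-handles. Each of its components is then a ball or a boundary connected sum of copies of $S^1\times B^3$, and embeds in $\mr^4$, with either orientation, as a regular neighborhood of a graph. Finally, $N$ embeds in its rounded version by a small push away from the boundary.
\end{proof}

We will use the isotopy extension theorem and the uniqueness of tubular neighborhoods in the following form.

\begin{teo}[{\cite[Sections 8.1 and 4.5]{Hi}}]\label{teo:textbook}
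Let $L$ be a closed $1$-manifold.
\begin{enumerate}
\item Let $f_t$ be an isotopy of embeddings of $L$, or of $L\times\mr^3$, in $\mr^4$. Given a compact subset of the source, there is a diffeotopy $\Phi_t$ of $\mr^4$ with $\Phi_t\circ f_0=f_t$ on that subset.
\item If two embeddings $f,g:L\times\mr^3\to\mr^4$ agree on $L\times\{0\}$, then $f$ is isotopic to $g\circ\rho_A$, where $\rho_A(s,v)=(s,A(s)v)$ for some smooth $A:L\to GL_3(\mr)$.
\end{enumerate}
\end{teo}

\begin{lemma}[Unknotting of tubes]\label{lem:tubes}
Let $f,g:T_1\sqcup\dots\sqcup T_n\to\mc^2$ be orientation preserving embeddings whose differentials $df,dg:T_j\to G$ are homotopic for each $j$. Then there is a diffeotopy $\Phi_t$ of $\mc^2$ with $\Phi_1\circ f=g$.
\end{lemma}
\begin{proof}
For small $\epsilon>0$, both maps extend to embeddings of $n$ copies of the open tube $\{1-\epsilon<|z|<2+\epsilon,\ |w|<1+\epsilon\}$. We identify the union of these copies with $L\times\mr^3$, where $L=L\times\{0\}$ is the union of the circles $\{|z|=\frac32,\ w=0\}$.

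A generic smooth homotopy $h_t:L\to\mr^4$ from $f|_L$ to $g|_L$ is an isotopy. Indeed $h_t(s)=h_t(s')$ with $s\neq s'$ is a condition of codimension $4$ on three parameters, and $\partial_sh_t(s)=0$ is a condition of codimension $4$ on two. By Theorem \ref{teo:textbook}(1) we may thus assume that $f=g$ on $L$; an isotopy does not change the homotopy class of $df$.

By Theorem \ref{teo:textbook}(2), $f$ is now isotopic to some $g\circ\rho_A$, and $\det A>0$ since $f$ and $g$ preserve orientations. As maps $L\to G$ we have $dg\simeq df\simeq dg\cdot d\rho_A$, so $d\rho_A|_L$ is homotopic to the constant map with value the identity matrix $I$. This property is preserved under conjugation by any map $L\to GL_4(\mr)$, and in the product frame of $L\times\mr^3$ the matrix of $d\rho_A$ along $L$ is $1\oplus A$. By (a), $A$ is homotopic to $I$, and we can choose the homotopy $A_t$ to be smooth. Then $g\circ\rho_{A_t}$ completes an isotopy from $f$ to $g$, and we apply Theorem \ref{teo:textbook}(1) to the compact set $T_1\sqcup\dots\sqcup T_n$.
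\end{proof}

\section{Handlebodies and almost complex structures}\label{sec:almost}

\begin{defi}
An {\it almost complex structure} on a $4$-manifold $X$ is an endomorphism $J$ of $TX$ with $J^2=-\mathrm{Id}$. If $X$ is oriented, $J$ is {\it positive} when it induces the given orientation. A {\it trivialization} of an oriented $X$ is a continuous map $\theta:TX\to\mc^2$ which is an orientation preserving real linear isomorphism on each fiber. It defines the positive almost complex structure $\theta^*i=\theta^{-1}\circ i\circ\theta$.
\end{defi}

We allow the intermediate structures of a homotopy to be merely continuous. This is harmless, because two smooth sections of a smooth fiber bundle which are homotopic through sections are smoothly so. Note that
\begin{equation}\label{eq:same}
\eta^*i=\theta^*i\quad\Longleftrightarrow\quad \eta=a\theta\ \text{ for some map }a:X\to GL_2(\mc).
\end{equation}
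On $H_j$ and $T_j$ we use the coordinates $(z,w)$ to regard trivializations as maps to $G$. The constant map $I$ then defines the standard complex structure.

\begin{lemma}\label{lem:normal}
Let $F$ be as in Lemma \ref{lem:embedding}. Every positive almost complex structure $J$ on $M$ is homotopic to a structure $J_0$ such that $J_0=(dF)^*i$ on $N$ and $J_0=\theta_j^*i$ on $H_j$, for some maps $\theta_j:H_j\to G$.
\end{lemma}
\begin{proof}
Through $dF$, positive almost complex structures on $N$ correspond to maps $N\to G/GL_2(\mc)$. Any two of these are homotopic by (c), since $N$ has the homotopy type of a graph. So $J|_N$ is homotopic to $(dF)^*i$, and the homotopy extends to $M$ by the homotopy extension property of the pairs $(H_j,T_j)$. Let $J_0$ be its endpoint. As $H_j$ is contractible, the complex vector bundle $(TH_j,J_0)$ has a complex linear trivialization $\theta_j$.
\end{proof}

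\section{Handlebodies and complex structures}\label{sec:complex}

\begin{defi}
An almost complex structure is {\it integrable} if near every point it equals $(d\phi)^*i$ for some smooth chart $\phi$ with values in $\mc^2$.
\end{defi}

\begin{proof}[Proof of Theorems \ref{mainteo} and \ref{teo:atlas}]
Orient $M$ by $J$, and take $F$, $J_0$ and $\theta_j$ from Lemmas \ref{lem:embedding} and \ref{lem:normal}.

\smallskip
{\bf Step 1: the exponents.} By \eqref{eq:same}, on $T_j$ we have $dF=a_j\theta_j$ for a map $a_j:T_j\to GL_2(\mc)$. Let $k_j$ be the winding number of $\det a_j$ along the circle $\{|z|=1,\ w=0\}$, and define
$$\mu_j:T_j\to\mc^2,\qquad \mu_j(z,w)=(z+5j,\ z^{k_j}w).$$
The $\mu_j$ are holomorphic embeddings with disjoint images, and $\det_{\mc} d\mu_j=z^{k_j}$. Since $T_j$ deformation retracts onto that circle, (b) gives a homotopy
$$a_{j,t}:T_j\to GL_2(\mc),\qquad a_{j,0}=a_j,\quad a_{j,1}=d\mu_j.$$

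\smallskip
{\bf Step 2: the charts.} The map $\theta_j|_{T_j}$ is homotopic to $I$ in $G$, because it extends over the contractible set $H_j$. Hence $dF=a_j\theta_j\simeq a_j\simeq d\mu_j$ as maps $T_j\to G$. Lemma \ref{lem:tubes} provides a diffeotopy $\Phi_t$ of $\mc^2$ such that the embeddings $F_t=\Phi_t\circ F:N\to\mc^2$ satisfy
$$F_0=F,\qquad F_1|_{T_j}=\mu_j\quad\text{for all }j.$$
Thus $F_1$ and the coordinates of $H_1,\ldots,H_n$ form a holomorphic atlas of $M$, of the form stated in Theorem \ref{teo:atlas}. Let $J_1$ be the integrable structure it defines.

\smallskip
{\bf Step 3: the homotopy.} On $T_j$, the family of maps $a_{j,t}^{-1}\,dF_t:T_j\to G$ starts at $\theta_j$ and ends at $I$. So the formulas
$$\theta_{j,t}=a_{j,t}^{-1}\,dF_t\ \text{ on }T_j,\qquad \theta_{j,0}=\theta_j\ \text{ and }\ \theta_{j,1}=I\ \text{ on }H_j$$
define a continuous map from $Y_j=(T_j\times[0,1])\cup(H_j\times\{0,1\})$ to $G$. The space $Y_j$ deformation retracts onto a $2$-sphere, the boundary of $\{|z|\leq 1,\ w=0\}\times[0,1]$. By (d) the map is null-homotopic, and therefore it extends over $H_j\times[0,1]$. Keep the notation $\theta_{j,t}$ for the extension, and set
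$$J_t=(dF_t)^*i\ \text{ on }N,\qquad J_t=\theta_{j,t}^*\,i\ \text{ on }H_j.$$
On $T_j$ we have $dF_t=a_{j,t}\theta_{j,t}$ with $a_{j,t}$ complex linear, so the two definitions agree by \eqref{eq:same}. This is a homotopy of almost complex structures on $M$ from $J_0$, which is homotopic to $J$, to the integrable structure $J_1$.
\end{proof}

\begin{rem}
The charts are defined up to the boundary of $M$. Adding an external collar does not change the diffeomorphism type of $M$, so by applying the theorem to the enlarged manifold one even obtains $M$ as a compact domain in a complex surface without boundary.
\end{rem}

\begin{rem}
The first component of $F_1$ extends over $H_j$ as $z+5j$. Hence the representative $J_1$ always admits a holomorphic function without critical points.
\end{rem}

\end{document}
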